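\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[A short proof of the rate of convergence]
{A short proof of the optimal homogenization rate for convex Hamilton--Jacobi equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~N.~T.~Tu proved that, for a class of convex Hamiltonians $H(p)+V(x,x/\eps)$ on the line, periodic homogenization holds with the rate $\mathcal{O}(\eps)$. We give a short proof that does not use optimal control. The oscillatory and the effective solution are each within $\mathcal{O}(\eps)$ of an explicit min--max expression, and the two expressions differ only by the averaging of one bounded function. Three of the five structural assumptions of the original theorem turn out to be unnecessary.
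\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, and let $\mathcal{H}(x,y,p)$ be a continuous Hamiltonian on $\R\times\T\times\R$ that is coercive in $p$. For $\eps>0$ and bounded Lipschitz data $u_0$, consider the oscillatory problem
\begin{equation}\label{Ceps}
\begin{cases}
u^\eps_t+\mathcal{H}\left(x,\frac{x}{\eps},u^\eps_x\right)=0 &\text{in }\R\times(0,\infty),\\
u^\eps(x,0)=u_0(x) &\text{on }\R.
\end{cases}\tag{C$_\eps$}
\end{equation}
For every $(x,p)$ there is exactly one number $\overline{H}(x,p)$ for which the cell problem
\begin{equation}\label{CP}
\mathcal{H}\big(x,y,p+v'(y)\big)=\overline{H}(x,p)\qquad\text{in }\T \tag{CP}
\end{equation}
has a viscosity solution \cite{LPV,Evans}. The effective problem is
\begin{equation}\label{C}
\begin{cases}
u_t+\overline{H}(x,u_x)=0 &\text{in }\R\times(0,\infty),\\
u(x,0)=u_0(x) &\text{on }\R.
\end{cases}\tag{C}
\end{equation}
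Solutions of Cauchy problems are understood in the viscosity sense, and are continuous and bounded on $\R\times[0,T]$ for each $T>0$.

The convergence $u^\eps\to u$ is due to Lions, Papanicolaou and Varadhan \cite{LPV} and to Evans \cite{Evans}. The first rate, $\mathcal{O}(\eps^{1/3})$, was found by Capuzzo-Dolcetta and Ishii \cite{CDI}. For convex Hamiltonians that do not depend on $x$, Mitake, Tran and Yu \cite{MTY} obtained $\mathcal{O}(\eps)$ in one dimension and showed by an example that this is optimal. Tran and Yu \cite{TY} later reached the same rate in every dimension. When the Hamiltonian does depend on $x$, Han and Jang \cite{HJ} showed that the optimal rate in the convex case is in general only $\mathcal{O}(\sqrt{\eps})$.

Tu \cite{Tu} identified a class of $x$-dependent Hamiltonians in one dimension for which the rate is still $\mathcal{O}(\eps)$. That proof sorts the minimizers of the control problem by their energy $r$. It confines those with $r\le0$ by an ODE argument, locates the endpoints of those with $r>0$ by averaging their travel time, and then averages their action. The travel time is singular as $r\to0^+$, and two hypotheses are needed to control it. Related arguments for quasi-periodic potentials appear in \cite{HTZ,TZZ}. Our purpose is to prove Tu's theorem without studying trajectories at all.

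\subsection{Main results}
Let $H\in\mathrm{C}^1(\R)$ be strictly convex with $\min H=H(0)=0$. Write $H_1^{-1}$ and $H_2^{-1}$ for the inverses of $H|_{[0,\infty)}$ and $H|_{(-\infty,0]}$, and set $G_i=H'\circ H_i^{-1}$. All four functions are defined on $[0,\infty)$. The hypotheses below keep the labels they have in \cite{Tu}.

\begin{thm}\label{general}
Let $\mathcal{H}(x,y,p)=H(p)+V(x,y)+C_0$, where $H$ is as above, $C_0$ is a constant, and $V\in\mathrm{C}(\R\times\T)$ is bounded and differentiable in $x$. Assume:
\begin{itemize}
\item[(A1)] $V\le0$, and there is $y_0\in\T$ with $V(x,y_0)=0$ for all $x\in\R$.
\item[(A3)] For each compact interval $I$ there is $K_I<\infty$ such that
\[
|V_x(x,y)|\le K_I\,\big|G_i(|V(x,y)|)\big|\qquad\text{for }(x,y)\in I\times\T,\ i=1,2.
\]
\end{itemize}
If $u_0$ is bounded and Lipschitz, then for all $R,T,\eps>0$,
\begin{equation}\label{rate}
\Vert u^\eps-u\Vert_{L^\infty([-R,R]\times[0,T])}\le C\eps,
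\end{equation}
where $C$ depends only on $R$, $T$, $\Lip(u_0)$, $H$ and $V$.
\end{thm}

For the Hamiltonians of classical mechanics this gives the following.

\begin{thm}\label{simple}
Let $\mathcal{H}(x,y,p)=\frac12|p|^2+a(x)b(y)+C_0$. Assume that $a\in\mathrm{C}^1(\R)$ is bounded and nonnegative with $\sqrt a$ locally Lipschitz, and that $b\in\mathrm{C}(\T)$ has $\max b=0$. Then \eqref{rate} holds for bounded Lipschitz $u_0$, with $C$ depending only on $R$, $T$, $\Lip(u_0)$, $a$ and $\max|b|$.
\end{thm}

\begin{rem}
Theorem \ref{general} contains the main theorem of \cite{Tu}. The standing assumptions (H1)--(H4) made there imply that $V$ is bounded. Condition (A3) is written there as a bound on a quotient. This is the same condition, because $V_x$ vanishes wherever $V$ attains its maximum value $0$. The following further assumptions of \cite{Tu} are not needed here:
\begin{itemize}
\item[(i)] $H\in\mathrm{C}^2$, together with (A0), a bound on $H''\sqrt H/H'$ near $0$;
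\item[(ii)] (A2), a bound on $V_x\,G_i'(r-V)/G_i(r-V)$ as $r\to0^+$;
\item[(iii)] (A4), which asks that the times $\int_0^1|G_i(r-V(x,y))|^{-1}dy$ be comparable for different $x\in I$ as $r\to0^+$.
\end{itemize}
Likewise, Theorem \ref{simple} is proved in \cite{Tu} for $a>0$. It now also covers $V=-\sin^2x\,\sin^2\pi y$, for which (A4) fails.
\end{rem}

\begin{rem}\label{credit}
Several ingredients come from earlier work. The explicit correctors in one dimension go back to \cite{LPV}. The averaging estimate (Lemma \ref{average}) is a variant of those in \cite{MTY,Tu}, and we use (A3) for the same purpose as \cite{Tu}. Min--max formulas built from the Ma\~n\'e potential, of the kind in \eqref{U}, appear in the work of Djehiche, Hult and Nyquist \cite{DHN}. They also observe that the inner supremum solves the equation away from its vertex.

What we add is to place the vertices only at the points $\eps(y_0+\Z)$ and to bound the energies. The formula then costs an error $\mathcal{O}(\eps)$, but it can be checked directly by differentiation, so no result of \cite{DHN} or \cite{Tu} is needed. It also lets us compare \eqref{Ceps} with \eqref{C} at the same energy \emph{and the same endpoint}. This is why travel times never appear.
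\end{rem}

The next statement extends the corollary in the introduction of \cite{Tu}.

\begin{cor}\label{cor}
In Theorem \ref{general}, condition {\rm(A3)} may be replaced by the following: for each compact interval $I$ there is $C_I$ with $|V_x|\le C_I|V|$ on $I\times\T$.
\end{cor}

\subsection{Organization of the paper}
Section 2 writes out the approximating formula in the classical mechanics case and deduces Theorem \ref{simple} from Theorem \ref{general}. Section 3, which is independent of Section 2, proves Theorem \ref{general} and Corollary \ref{cor}. Two standard lemmas are proved in the Appendix.

\section{Classical mechanics Hamiltonian setting}

Let $H(p)=\frac12|p|^2$ and $C_0=0$. In this case Section 3 shows that, for a suitable $r_0$, the value $u^\eps(x,t)$ is within $\mathcal{O}(\eps)$ of
\[
\min_{z\in\eps(y_0+\Z)}\ \max_{0\le r\le r_0}\left\{u_0(z)+\left|\int_z^x\sqrt{2\left(r-V\left(s,\tfrac s\eps\right)\right)}\,ds\right|-rt\right\}.
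\]
The same is true of $u(x,t)$ once the integrand is replaced by its average in the fast variable. The rate therefore comes down to averaging $\sqrt{2(r-V)}$ uniformly in $r$.

\begin{proof}[Proof of Theorem \ref{simple}]
Condition (A1) holds with $y_0$ any zero of $b$. Since $|G_i(s)|=\sqrt{2s}$ and $|a'|\le2\,\Lip(\sqrt a\,|_I)\sqrt a$ on a nondegenerate compact interval $I$, condition (A3) holds with
\[
K_I=\sqrt{2\max|b|}\;\Lip(\sqrt a\,|_I).
\]
Now apply Theorem \ref{general}. The constants \eqref{constants} and \eqref{final} in its proof involve $V$ only through $\Vert V\Vert_{L^\infty}$ and $K_I$, which gives the stated dependence of $C$.
\end{proof}

\section{General strictly convex Hamiltonians setting}

\subsection{Setting and simplifications}
Adding $C_0t$ to both solutions, we may take $C_0=0$. Fix $\eps>0$ and put $Z=\eps(y_0+\Z)$. Define
\begin{equation}\label{constants}
\ell=\Lip(u_0),\qquad r_0=\max_{\pm}H\big(\pm(\ell+1)\big),\qquad
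M=\max_{i=1,2}\left|H_i^{-1}\big(r_0+\Vert V\Vert_{L^\infty}\big)\right|.
\end{equation}
Note that $M\ge\ell+1$. For $0\le r\le r_0$, the two momenta at energy $r$ and their averages are
\[
P_i(x,y,r)=H_i^{-1}\big(r-V(x,y)\big),\qquad \overline P_i(x,r)=\int_0^1P_i(x,y,r)\,dy .
\]

Call $F\in\mathrm{C}(\R^2)$ \emph{admissible} if $F(x,p)$ is convex in $p$ and bounded on $\R\times[-\rho,\rho]$ for every $\rho>0$. Such an $F$ is locally Lipschitz in $p$, uniformly in $x$. We use two textbook facts.
\begin{itemize}
\item[(F1)] If $F$ is continuous and convex in $p$, then a Lipschitz function satisfying $w_t+F(x,w_x)\le0$ almost everywhere is a viscosity subsolution \cite[Proposition II.5.1]{BCD}.
\item[(F2)] $\overline H(x,p)=\inf_{\phi\in\mathrm{C}^1(\T)}\max_{y\in\T}\{H(p+\phi'(y))+V(x,y)\}$; see \cite[Chapter 4]{Tran}.
\end{itemize}
By (F2), $\overline H$ is convex in $p$ and $|\overline H(x,p)-\overline H(x',p)|\le\max_y|V(x,y)-V(x',y)|$. Taking $y=y_0$ in (F2) gives $\overline H\ge0$, and taking $\phi=0$ gives $\overline H(x,p)\le H(p)$. In particular $\overline H$ is admissible.

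The next two lemmas are standard. Their proofs are in the Appendix.

\begin{lem}[Comparison]\label{comparison}
Let $F$ be admissible. Let $v$ be a subsolution and $w$ a supersolution of $w_t+F(x,w_x)=0$ in $\R\times(0,\infty)$, both continuous and bounded on $\R\times[0,T]$ for each $T$. If one of them is Lipschitz and $v\le w$ at $t=0$, then $v\le w$ everywhere.
\end{lem}

\begin{lem}[Averaging]\label{average}
Let $f\in\mathrm{C}([a,b]\times\T)$ take values in $[0,M]$ and be $K$-Lipschitz in its first variable. With $\overline f(s)=\int_0^1f(s,y)\,dy$,
\[
\left|\int_a^b\Big(f\left(s,\tfrac s\eps\right)-\overline f(s)\Big)ds\right|\le\big(M+K(b-a)\big)\eps .
\]
\end{lem}

\subsection{Proof of Theorem \ref{general}}
One proposition handles both \eqref{Ceps} and \eqref{C}.

\begin{prop}\label{formula}
Let $F$ be admissible, and let $q_1,q_2\in\mathrm{C}(\R\times[0,r_0])$ satisfy:
\begin{itemize}
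\item[(i)] $F(x,q_i(x,r))=r$ for $i=1,2$;
\item[(ii)] $q_1$ and $-q_2$ are strictly concave in $r$, take values in $[0,M]$, and are at least $\ell+1$ when $r=r_0$;
\item[(iii)] $F(z,p)\ge0$ for all $z\in Z$ and $p\in\R$.
\end{itemize}
Let $S(z,x,r)=\int_z^xq_i(s,r)\,ds$, where $i=1$ if $x\ge z$ and $i=2$ if $x<z$. For $t\ge0$ define
\begin{equation}\label{U}
\Phi_z(x,t)=\max_{0\le r\le r_0}\big\{S(z,x,r)-rt\big\},\qquad
U(x,t)=\min_{z\in Z}\big\{u_0(z)+\Phi_z(x,t)\big\}.
\end{equation}
Then the minimum is attained, and every minimizer satisfies $|z-x|\le r_0t+M\eps$. Moreover, the solution $w$ of $w_t+F(x,w_x)=0$ with $w(\cdot,0)=u_0$ satisfies
\[
0\le U-w\le M\eps\qquad\text{on }\R\times[0,\infty).
\]
\end{prop}

\begin{proof}
\emph{Step 1: bounds.} By (ii), each $\Phi_z$ is $M$-Lipschitz in $x$ and $r_0$-Lipschitz in $t$, and
\[
(\ell+1)|x-z|-r_0t\le\Phi_z(x,t)\le M|x-z|.
\]
Hence $u_0(z)+\Phi_z(x,t)\ge u_0(x)+|x-z|-r_0t$ for every $z\in Z$. For a point $z\in Z$ nearest to $x$, the same quantity is at most $u_0(x)+(\ell+M)\eps/2\le u_0(x)+M\eps$. This proves the claims about minimizers. It also shows that $U$ is Lipschitz and that
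\begin{equation}\label{Ubound}
u_0(x)-r_0t\le U(x,t)\le u_0(x)+M\eps .
\end{equation}

\emph{Step 2: $\Phi_z$ is a classical solution in $\{x\ne z,\ t>0\}$.} Write $X=(x,t)$ and $g(X,r)=S(z,x,r)-rt$. For $x\ne z$, the function $g(X,\cdot)$ is strictly concave by (ii). It therefore has a unique maximizer $r(X)\in[0,r_0]$, which is continuous in $X$ by uniqueness and compactness. For $X'$ near $X$,
\[
g(X',r(X))-g(X,r(X))\le\Phi_z(X')-\Phi_z(X)\le g(X',r(X'))-g(X,r(X')).
\]
Since $D_Xg=(q_i(x,r),-r)$ is continuous in $(X,r)$, both outer terms equal
\[
D_Xg(X,r(X))\cdot(X'-X)+o(|X'-X|).
\]
(This is Danskin's argument \cite{Danskin}.) Thus $\partial_x\Phi_z=q_i(x,r(X))$ and $\partial_t\Phi_z=-r(X)$, and (i) gives $\partial_t\Phi_z+F(x,\partial_x\Phi_z)=0$.

\emph{Step 3: $U$ is a viscosity solution.} Let $\varphi$ be differentiable at a point $(x,t)$ with $t>0$, and let it touch $U$ from below there. If $z$ is a minimizer in \eqref{U} at $(x,t)$, then $\varphi$ also touches $u_0(z)+\Phi_z$ from below at $(x,t)$. There are two cases.
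\begin{itemize}
\item If $x\ne z$, then $\varphi_t+F(x,\varphi_x)=0$ at $(x,t)$ by Step 2.
\item If $x=z$, then $\varphi_t(x,t)=0$ because $\Phi_z(z,\cdot)\equiv0$. So $\varphi_t+F(x,\varphi_x)\ge0$ at $(x,t)$ by (iii).
\end{itemize}
Hence $U$ is a supersolution. At almost every point, $U$ is differentiable and $x\notin Z$, so the first case applies with $\varphi=U$. By (F1), $U$ is a subsolution.

By \eqref{Ubound}, $u_0\le U(\cdot,0)\le u_0+M\eps$. Lemma \ref{comparison} now gives $w\le U\le w+M\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The functions $H_1^{-1}$ and $-H_2^{-1}$ are nonnegative, increasing and strictly concave, and $V\le0$. By \eqref{constants}, the pair $P_1,P_2$ therefore has the properties in (ii) for each $y$, and so does the pair $\overline P_1,\overline P_2$. We apply Proposition \ref{formula} twice.
\begin{itemize}
\item Take $F(x,p)=H(p)+V(x,x/\eps)$ and $q_i(x,r)=P_i(x,x/\eps,r)$. Then (i) holds by definition and (iii) holds by (A1). Denote the resulting functions by $S^\eps$ and $U^\eps$.
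\item Take $F=\overline H$ and $q_i=\overline P_i$. Then (iii) holds because $\overline H\ge0$. For (i), note that
\[
v(y)=\int_0^y\big(P_i(x,\xi,r)-\overline P_i(x,r)\big)\,d\xi
\]
is a periodic $\mathrm{C}^1$ solution of \eqref{CP} with $p=\overline P_i(x,r)$ and right-hand side $r$. Denote the resulting functions by $\overline S$ and $\overline U$.
\end{itemize}
Both $U^\eps-u^\eps$ and $\overline U-u$ take values in $[0,M\eps]$, so
\begin{equation}\label{reduce}
|u^\eps-u|\le M\eps+|U^\eps-\overline U| .
\end{equation}
If $\eps>1$, then \eqref{Ubound} and \eqref{reduce} give \eqref{rate} with $C=2M+r_0T$. From now on let $\eps\le1$, and put
\[
d=r_0T+M,\qquad I=[-R-d,R+d].
\]
Since $|G_i|$ is increasing, (A3) gives, for $0<r\le r_0$,
\[
|\partial_xP_i(x,y,r)|=\frac{|V_x(x,y)|}{|G_i(r+|V(x,y)|)|}\le K_I\qquad\text{on }I\times\T .
\]
So $P_i(\cdot,y,r)$ is $K_I$-Lipschitz on $I$, and by continuity this also holds for $r=0$.

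Let $|x|\le R$ and $0\le t\le T$. The minima defining $U^\eps(x,t)$ and $\overline U(x,t)$ can both be restricted to $|z-x|\le d$. For such $z$ and every $r\in[0,r_0]$, Lemma \ref{average} with $f=|P_i(\cdot,\cdot,r)|$ gives
\[
|S^\eps(z,x,r)-\overline S(z,x,r)|\le(M+K_Id)\,\eps .
\]
Taking the maximum in $r$ and the minimum in $z$ preserves this bound. By \eqref{reduce},
\begin{equation}\label{final}
|u^\eps(x,t)-u(x,t)|\le\big(2M+K_I(r_0T+M)\big)\,\eps ,
\end{equation}
which completes the proof.
\end{proof}

\begin{rem}
If $V$ does not depend on $x$, then $K_I=0$ for every $I$. In that case \eqref{final} gives $\Vert u^\eps-u\Vert_{L^\infty(\R\times[0,\infty))}\le2M\eps$ for $\eps\le1$. By \cite[Proposition 4.3]{MTY}, the order $\eps$ cannot be improved even then.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
Convexity gives $H(p)\le pH'(p)$, that is, $s\le|H_i^{-1}(s)|\,|G_i(s)|$ for $s\ge0$. Taking $s=|V|$, we obtain $|V_x|\le C_I|V|\le C_IM\,|G_i(|V|)|$ on $I\times\T$. This is (A3).
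\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{comparison}]
This is the doubling of variables of Crandall and Lions \cite{CL}. We include it because $V$ need not be uniformly continuous. Let $L$ be the Lipschitz constant of the function assumed to be Lipschitz. Let $\Lambda$ be a Lipschitz constant of $F(x,\cdot)$ on $[-L-1,L+1]$ that is valid for all $x$, and write $\langle x\rangle=\sqrt{1+x^2}$.

Suppose that $v>w$ at some point of $\R\times(0,T)$. Choose $\sigma>0$, and then $\delta\in(0,1)$ with $\Lambda\delta<\sigma/T^2$, so small that
\[
\psi=v-w-\frac{\sigma}{T-t}-\delta\langle x\rangle
\]
has a positive maximum on $\R\times[0,T)$. For $\alpha>0$, let $(x,t,x',t')$ maximize
\[
v(x,t)-w(x',t')-\frac{\sigma}{T-t}-\delta\langle x\rangle-\frac{|x-x'|^2+|t-t'|^2}{2\alpha}
\]
over $\R\times[0,T)\times\R\times[0,T]$. As $\alpha\to0$, these points stay bounded, $|x-x'|+|t-t'|\to0$, and every limit point of $(x,t)$ maximizes $\psi$. Since $\psi<0$ at time $0$, we have $t,t'\in(0,T)$ for small $\alpha$.

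Put $p'=(x-x')/\alpha$ and $p=p'+\delta x/\langle x\rangle$. One of $|p|,|p'|$ is at most $L$, so both are at most $L+1$. Subtracting the two viscosity inequalities yields
\[
\frac{\sigma}{T^2}\le F(x',p')-F(x,p)\le F(x',p')-F(x,p')+\Lambda\delta .
\]
Since $F$ is uniformly continuous on compact sets, letting $\alpha\to0$ gives $\sigma/T^2\le\Lambda\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
Let $J\subset[a,b]$ be an interval of length $\eps$. By periodicity, $\overline f(s')=\eps^{-1}\int_Jf(s',s/\eps)\,ds$ for every $s'\in J$. Hence
\[
\left|\int_J\Big(f\left(s,\tfrac s\eps\right)-\overline f(s)\Big)ds\right|
=\frac1\eps\left|\int_J\int_J\Big(f\left(s,\tfrac s\eps\right)-f\left(s',\tfrac s\eps\right)\Big)ds\,ds'\right|\le K\eps^2 .
\]
Split $[a,b]$ into at most $(b-a)/\eps$ such intervals and one interval of length less than $\eps$. The last one contributes at most $M\eps$, because $f$ and $\overline f$ both take values in $[0,M]$.
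\end{proof}

\end{document}
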